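# The local index formula in conformal geometry for all closed spin manifolds

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ponge and Wang computed the Connes–Chern character of the conformal Dirac spectral triple of an even-dimensional closed spin manifold other than the round sphere. In that case the conformal group preserves a metric. They left the sphere open. We prove a local formula for every closed connected conformal spin manifold, in every dimension, and for the full conformal group. This includes the Möbius group of $S^n$ and the diffeomorphism group of the circle. Only elements of finite order contribute.

## 1. Introduction

Let $M$ be a closed connected oriented spin manifold of dimension $n\ge1$, with a conformal class $\mathscr C$. Let $G$ be the group of orientation-preserving conformal diffeomorphisms equipped with a lift to the spin structure. The two lifts of the identity are written $\pm1$. Put $A=C^\infty(M)$ and $\gamma f=f\circ\gamma^{-1}$, and form the algebraic crossed product
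$$\mathcal A=A\rtimes G=\bigoplus_{\gamma\in G}Au_\gamma .$$
The Dirac operator defines a twisted spectral triple over $\mathcal A$ [CM]. Its Connes–Chern character $\mathbf{Ch}(\mathscr C)$ lies in the continuous periodic cyclic cohomology $\mathbf{HP}^n(\mathcal A)$. The problem is to represent this class by integrals of characteristic forms.

### Previously known results

* Ponge and Wang [PW1, §8], [PW2] solve the problem for the identity component of the conformal group, when $n$ is even and $(M,\mathscr C)$ is not the round sphere. They use a $G$-invariant metric, which removes the twist. They state that the sphere remains open because of its non-elliptic elements.
* Moscovici [Mo] proves a residue formula for the similarity group, the stabilizer of a point of $S^n$.
* Perrot [Pe] treats the Dolbeault operator in dimension two. His formula contains traces at degenerate fixed points, and he asks whether they are nonzero in periodic cyclic cohomology.
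* Perrot and Rodsphon [PR] treat arbitrary groups of diffeomorphisms, for the part of the index localized at the identity element.
* For isometric actions in odd dimensions, index formulas appear in [Fa], [NSS].
* On the circle, Connes and Moscovici [CM] compute a local cocycle assuming that all fixed points are nondegenerate. An index formula for torsion-free groups has been announced; see [SS, Remark 3].

### New results

Let $\phi\in G$ have finite order, and choose a $\phi$-invariant metric in $\mathscr C$ by averaging. Each component of the fixed-point set $M^\phi$ has some dimension $k\equiv n\pmod 2$. Let $N$ be its normal bundle. At a fixed point $x$, the lift $\phi$ is an element of $\mathrm{Spin}(N_x)$ with nonzero top Clifford component. This orients $N$, and hence $M^\phi$ [BGV, Prop. 6.14]. In particular $M^{\pm1}=\pm M$.

On a $k$-dimensional component put
$$\Upsilon^\phi=(-i)^{\lceil n/2\rceil}(2\pi)^{-\lceil k/2\rceil}\,{\det}^{1/2}\!\Big(\frac{R^{TM^\phi}/2}{\sinh (R^{TM^\phi}/2)}\Big)\wedge{\det}^{-1/2}\big(1-\phi^Ne^{-R^N}\big).$$
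For even $n$ this is the form used in [PW1]. In $\Omega(M)\rtimes G$ set $d(fu_\gamma)=df\,u_\gamma$, and let $(\cdot)_\phi$ denote the coefficient of $u_\phi$. For $0\le j\le n$ with $j\equiv n\pmod2$, define
$$\Phi_j(a_0,\dots,a_j)=\frac1{j!}\sum_{\phi\text{ of finite order}}\ \int_{M^\phi}\Upsilon^\phi\wedge(a_0\,da_1\cdots da_j)_\phi .\tag{1}$$

**Theorem A.** *For every $(M,\mathscr C)$ and every $n\ge1$, the cochain $\Phi=(\Phi_j)$ is a $(b,B)$-cocycle independent of the metrics chosen, and*
$$\mathbf{Ch}(\mathscr C)=[\Phi]\quad\text{in }\mathbf{HP}^n(\mathcal A).$$

**Theorem B.** *For every subgroup $\Gamma\subset G$, every continuous periodic cyclic cocycle on $A\rtimes\Gamma$ supported on elements of infinite order is a coboundary.*

Thus the infinite-order terms in the cocycle of [PW1] form a coboundary. So do Perrot's traces at degenerate fixed points, in the case of Möbius groups.

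**Corollary 1 (the sphere).** *Let $M$ be the round $S^n$. Suppose $\phi$ has finite order and is conjugate to a rotation with nontrivial angles $\theta_1,\dots,\theta_r\in(0,\pi]$. Then $M^\phi$ is a sphere of dimension $k=n-2r$, empty if $k=-1$, and $\Upsilon^\phi$ is the constant*
$$(-i)^{\lceil n/2\rceil}(2\pi)^{-\lceil k/2\rceil}\prod_{l=1}^r\frac1{2\sin(\theta_l/2)} .$$
*For every torsion-free $\Gamma\subset G$, discrete or not, the character on $C^\infty(S^n)\rtimes\Gamma$ is therefore the transverse fundamental class*
$$\frac{(2\pi i)^{-\lceil n/2\rceil}}{n!}\int_{S^n}(a_0\,da_1\cdots da_n)_1 .$$

**Corollary 2 (indices).** *If $n$ is even and $e$ is an idempotent matrix over $\mathcal A$, the index of the Dirac operator coupled to $e$, in the sense of [PW1], is*
$$\sum_{\phi\text{ of finite order}}\ \sum_q\frac{(-1)^q}{q!}\int_{M^\phi}\Upsilon^\phi\wedge\operatorname{tr}\big(e(de)^{2q}\big)_\phi .$$
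*If $n$ is odd, $a$ is an invertible matrix over $\mathcal A$, and $P$ is the nonnegative spectral projection of the Dirac operator, then*
$$\operatorname{ind}(PaP)=\sum_{\phi\text{ of finite order}}\ \sum_q\frac{q!}{(2q+1)!}\int_{M^\phi}\Upsilon^\phi\wedge\operatorname{tr}\big((a^{-1}da)^{2q+1}\big)_\phi .$$

The main step is a rigidity theorem (Theorem 6). It says that the class on $\mathcal A$ of a $G$-equivariant cocycle of parity $n$ is determined by the finite cyclic subgroups of $G$. This reduces the problem to the classical fixed-point formula, and no heat kernel asymptotics at non-elliptic elements are needed.

As in [PW1], "local" means given by integrals of characteristic forms. We make no claim about the residue Ansatz of [Mo].

## 2. Conventions and quoted results

### Cyclic cohomology

For a cocyclic vector space $C^\bullet$ we use Connes' operators $b$ and $B$ [Co]. On cochains of an algebra, $B\psi=\sum_{i=0}^m\lambda^iB_0\psi$ for $\psi\in C^{m+1}$, where
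$$\lambda\tau(a_0,\dots,a_m)=(-1)^m\tau(a_m,a_0,\dots,a_{m-1}),$$
$$B_0\psi(a_0,\dots,a_m)=\psi(1,a_0,\dots,a_m)+(-1)^m\psi(a_0,\dots,a_m,1).$$
Let $(C_\lambda,b)$ be the complex of cyclic cochains. Let $C_\natural^m=C^m\oplus C^{m-2}\oplus\cdots$, with differential $b+B$. The inclusion $C_\lambda\to C_\natural$ is a quasi-isomorphism. The common cohomology is $HC^m$, and $HP^m=\varinjlim_j HC^{m+2j}$. So a periodic class has cyclic representatives in all large degrees of its parity.

A cochain on $\mathcal A$ is called *continuous* if it is continuous on each product $Au_{\gamma_0}\times\dots\times Au_{\gamma_m}$; this is the criterion used in [PW1, §7]. All cochains below are continuous. We evaluate them on monomials $a_j=f_ju_{\gamma_j}$.

A cochain is *supported* on a union of conjugacy classes if it vanishes unless $\gamma_0\cdots\gamma_m$ lies in that union. All the operators above preserve supports. In particular, every cocycle is the sum of a finite-order part and an infinite-order part.

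### The character

Fix $g\in\mathscr C$, with Dirac operator $D$, and write $\gamma_*g=\kappa_\gamma^2g$. The natural unitary representation $U$ of $G$ on $L^2$-spinors satisfies
$$D\,\kappa_\gamma^{-1/2}U_\gamma=\kappa_\gamma^{1/2}U_\gamma\,D\tag{2}$$
[PW1, §7]. We represent $fu_\gamma$ by $fU_\gamma$. The formula $\sigma_s(fu_\gamma)=\kappa_\gamma^sfu_\gamma$ defines a one-parameter group of automorphisms of $\mathcal A$. Let $m\ge n$ with $m\equiv n\pmod 2$.

For even $n$, with grading $\varepsilon$, the class $\mathbf{Ch}(\mathscr C)$ is represented by
$$c_m\operatorname{Tr}\Big(\varepsilon\prod_{j=0}^mD^{-1}\big(Da_j-\sigma_1(a_j)D\big)\Big).\tag{3}$$
If $D$ is not invertible, one replaces $D$, $a$, $\varepsilon$ by $\left(\begin{smallmatrix}D&1\\1&-D\end{smallmatrix}\right)$, $a\oplus0$, $\varepsilon\oplus(-\varepsilon)$. The class is independent of $m$ and $g$ by [PW1, §§5–7]. Those sections do not exclude the sphere and do not use connectedness of $G$.

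For odd $n$, let $P=1_{[0,\infty)}(D)$ and $F=2P-1$. As in [CM], the class is the character of the Fredholm module,
$$c_m\operatorname{Tr}\big(F[F,a_0]\cdots[F,a_m]\big).\tag{4}$$
Changing $g$ changes $F$ by a pseudodifferential operator of order $-1$. The class is therefore independent of $m$ and $g$ by the usual transgression formulas [Co, Part I].

The universal constants $c_m$ are chosen so that the pairing with $K$-theory is the index. We use the standard Chern characters of an idempotent $e$ and an invertible $a$. Their components are $\operatorname{tr}e$ and $(-1)^q\frac{(2q)!}{q!}\operatorname{tr}\big((e-\frac12)\otimes e^{\otimes 2q}\big)$, respectively $(-1)^qq!\operatorname{tr}(a^{-1}\otimes a)^{\otimes(q+1)}$.

### Quoted results

**(R1) Ferrand–Obata** [Fe]. If $n\ge2$, there are two cases. In the *compact case*, $G$ is a compact Lie group preserving a metric in $\mathscr C$. In the *spherical case*, $(M,\mathscr C)$ is the round sphere and $G$ is the connected double cover of $SO_0(n+1,1)$.

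**(R2) The twisted Hochschild–Kostant–Rosenberg theorem** [BN], [PW1, §10]. For $\phi\in G$, let $C_\phi^m$ be the space of continuous $\phi$-invariant $(m+1)$-linear forms on $A$. It is a cocyclic space under the usual formulas, except that the last argument $f$ becomes $\phi^{-1}f$ whenever it is moved to the front.

Let $\phi$ have finite order. For a $j$-current $c$ on $M^\phi$ put
$$\alpha(c)(f_0,\dots,f_j)=\tfrac1{j!}\langle c,f_0\,df_1\cdots df_j\rangle .$$
Then $b\alpha=0$, $B\alpha=\alpha\partial$, and $\alpha$ is an isomorphism onto Hochschild cohomology. (The references state the homological version. It dualizes because an exact complex of Fréchet spaces has exact dual.) Hence
$$HC^m(C_\phi)=HP^m(C_\phi)\cong\bigoplus_{j\equiv m\ (2)}H_j(M^\phi;\mathbb C)\qquad(m\ge n).$$

**(R3) Localization and the fixed-point formula** [Se], [AS], [BGV, Thm. 6.16]. Let $\phi$ have finite order and preserve $g$. For a finite-dimensional unitary representation $E$ of $\langle\phi\rangle$, let $R_E=(A\otimes\operatorname{End}E)^{\langle\phi\rangle}$. For a projection $e$ and a unitary $a$ in $R_E$, define forms on $M^\phi$ by
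$$\operatorname{ch}_\phi(e)=\sum_q\tfrac{(-1)^q}{q!}\operatorname{tr}\big(\phi_Ee(de)^{2q}\big),\qquad \operatorname{ch}_\phi(a)=\sum_q\tfrac{q!}{(2q+1)!}\operatorname{tr}\big(\phi_E(a^{-1}da)^{2q+1}\big).$$
As $E$, $e$, $a$ vary, their classes span the even, respectively odd, cohomology of $M^\phi$. The equivariant index at $\phi$ of $eD^+e$ for even $n$, or of $PaP$ for odd $n$, is $\int_{M^\phi}\Upsilon^\phi\wedge\operatorname{ch}_\phi$.

The odd formula is the even formula on $S^1\times M$; see also [Fa]. Its overall sign depends on which of the two irreducible Clifford modules is used. We use the one giving the plus sign. For $n=1$ this means $D=i\,d/dx$.

**(R4) One-dimensional dynamics** [Na]. All maps here preserve orientation.

* *Denjoy:* a smooth circle diffeomorphism without periodic points is topologically conjugate to an irrational rotation.
* *Hölder:* a group acting freely by homeomorphisms on a circle or an open interval is abelian.
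* *Kopell:* if two smooth diffeomorphisms of a compact interval commute, and the first has no interior fixed point while the second has one, then the second is the identity.

## 3. Elements of infinite order

**Lemma 3.** *Let $\phi\in G$ have infinite order and centralizer $Z$. There is a homomorphism $\chi:Z\to\mathbb Q$ with $\chi(\phi)=1$.*

*Proof.* Since $\mathbb Q$ is divisible, it suffices to show that no nontrivial power of $\phi$ lies in $[Z,Z]$. Suppose one does, and project to diffeomorphisms. We obtain a finitely generated group $\Lambda$ of conformal diffeomorphisms and a central element $\psi\in[\Lambda,\Lambda]$ of infinite order. We may replace $\psi$ by any positive power.

*The case $n\ge2$.* By (R1), $\Lambda$ is a subgroup of a unitary group or of $SO_0(n+1,1)$. The determinant on a complex eigenspace of $\psi$ is a character of $\Lambda$, so it is trivial on $\psi$. Thus all eigenvalues of $\psi$ are roots of unity, and we may assume $\psi$ is unipotent. This is impossible in a unitary group.

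In the spherical case, $\psi$ is a translation $x\mapsto x+t$, with $t\ne0$, in suitable stereographic coordinates. An element of $\Lambda$ fixes $\infty$, so it is a similarity $x\mapsto Qx+c$. It commutes with $\psi$, so $Qt=t$, and $Q$ is orthogonal. Hence $\langle c,t\rangle$ defines a homomorphism $\Lambda\to\mathbb R$ that is nonzero on $\psi$. This is a contradiction.

*The case $n=1$.* If $\psi$ has no periodic point, then $\Lambda$ is abelian by Denjoy's theorem, a contradiction. So we may assume $\psi$ has fixed points. The set $\Sigma=\partial\operatorname{Fix}(\psi)$ is then nonempty, closed, proper and $\Lambda$-invariant.

Suppose $\gamma\in\Lambda$ has a fixed point. Then it fixes $\Sigma$ pointwise. Otherwise some $x\in\Sigma$ lies in a component $J$ of $S^1\setminus\operatorname{Fix}(\gamma)$. Then $\psi J=J$, and Kopell's lemma gives $\psi|_J=\mathrm{id}$, contradicting $x\in\Sigma$.

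So the elements having a fixed point form a normal subgroup $\Lambda_0$, the kernel of the action on $\Sigma$. Extend the action on $\Sigma$ affinely over the complementary arcs. This gives a free action of $\Lambda/\Lambda_0$ on $S^1$, so this quotient is abelian. It is torsion, because every element of $\Lambda$ preserves $\Sigma$ and so has a periodic point by Denjoy's theorem. Being finitely generated, it is finite.

Let $I$ be a component of $S^1\setminus\operatorname{Fix}(\psi)$. The group $\Lambda_0$ preserves $I$. By Kopell's lemma $\Lambda_0|_I$ acts freely, so it is abelian. The transfer homomorphism $\Lambda\to\Lambda_0^{\rm ab}\to\Lambda_0|_I$ sends the central element $\psi$ to $\psi^{[\Lambda:\Lambda_0]}|_I\ne\mathrm{id}$. This contradicts $\psi\in[\Lambda,\Lambda]$. ∎

### Strings

We use the following bookkeeping twice. Fix $\phi\in\Gamma$, with centralizer $Z$ in $\Gamma$. If $\gamma_0\cdots\gamma_m$ is conjugate to $\phi$, choose $h_0\in\Gamma$ with $\gamma_0\cdots\gamma_m=h_0^{-1}\phi h_0$, and put $h_{j+1}=h_j\gamma_j$. Then $h_{m+1}=\phi h_0$.

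We call $(h_0,\dots,h_m)$ the *string* of $(a_0,\dots,a_m)$. It is unique up to simultaneous left multiplication by an element of $Z$. It has two properties:

* **(S1)** Replacing $a_j,a_{j+1}$ by their product deletes $h_{j+1}$.
* **(S2)** The tuple $(a_m,a_0,\dots,a_{m-1})$ has string $(\phi^{-1}h_m,h_0,\dots,h_{m-1})$.

### Proof of Theorem B

The principle goes back to Burghelea [Bu] and Nistor [Ni]. We give an explicit primitive, modelled on the Cartan homotopy formula [Go], which treats all conjugacy classes at once.

We may assume the cocycle is a cyclic $m$-cocycle $\tau$ supported on elements of infinite order. In each such conjugacy class of $\Gamma$ choose $\phi$, and restrict the homomorphism $\chi$ of Lemma 3 to its centralizer $Z$ in $\Gamma$. Using coset representatives, choose $\ell:\Gamma\to\mathbb Q$ with $\ell(zh)=\chi(z)+\ell(h)$ for $z\in Z$.

Give the $j$-th entry of a tuple of monomials the weight $t_j=\ell(h_{j+1})-\ell(h_j)$. The weights do not depend on the choice of string, and their sum is $\chi(\phi)=1$. By (S1) they add when neighbouring entries are multiplied. By (S2) they rotate with the entries. An entry equal to $1$ has weight $0$.

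Define a cochain supported on the elements of infinite order by
$$\psi(a_0,\dots,a_{m+1})=t_{m+1}\,\tau(a_{m+1}a_0,a_1,\dots,a_m).$$
The last two terms of $b\psi(a_0,\dots,a_{m+2})$ add up to
$$(-1)^{m+1}\big[(t_{m+1}+t_{m+2})-t_{m+1}\big]\,\tau(a_{m+1}a_{m+2}a_0,a_1,\dots,a_m).$$
All other terms carry the weight $t_{m+2}$. Hence
$$b\psi(a_0,\dots,a_{m+2})=t_{m+2}\,(b\tau)(a_{m+2}a_0,a_1,\dots,a_{m+1})=0 .$$
By cyclicity, $B_0\psi=(-1)^mt_m\tau$. So $B\psi=(-1)^m\big(\sum_jt_j\big)\tau=(-1)^m\tau$, and $\tau=(-1)^m(b+B)\psi$. ∎

## 4. Two equivariant cocycles

Let $C_G^m$ be the space of families $v=(v_\phi)_{\phi\in G}$, with $v_\phi\in C^m_\phi$, such that
$$v_{\gamma\phi\gamma^{-1}}(\gamma f_0,\dots,\gamma f_m)=v_\phi(f_0,\dots,f_m).$$
No regularity in $\phi$ is required. This is a cocyclic space. To such a family we associate the cochain
$$\hat v(a_0,\dots,a_m)=v_{\gamma_0\cdots\gamma_m}(\hat f_0,\dots,\hat f_m),\qquad \hat f_j=\gamma_0\cdots\gamma_{j-1}f_j .$$
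The map $v\mapsto\hat v$ is injective. It clearly commutes with codegeneracies and with all cofaces but the last. With $\phi=\gamma_0\cdots\gamma_m$, equivariance under $\gamma_m^{-1}$ gives
$$\hat v(a_m,a_0,\dots,a_{m-1})=v_\phi(\phi^{-1}\hat f_m,\hat f_0,\dots,\hat f_{m-1}).$$
So $v\mapsto\hat v$ is a morphism of cocyclic spaces.

**Lemma 4.** *The form $\Upsilon^\phi$ does not depend on the $\phi$-invariant metric in $\mathscr C$. Put $\nu_\phi=\alpha\big(\int_{M^\phi}\Upsilon^\phi\wedge\cdot\,\big)$ if $\phi$ has finite order, and $\nu_\phi=0$ otherwise. Then $\nu$ is a $(b,B)$-cocycle of $C_G$, and $\hat\nu=\Phi$.*

*Proof.* Replace an invariant metric $g$ by another one, $e^{2h}g$. The Pontryagin forms of $M^\phi$ do not change [CS]. The normal connection changes by the scalar exact form $dh|_{M^\phi}$, so $R^N$ does not change. Neither do $\phi^N$ and the orientation.

We may therefore compute $\Upsilon^{\gamma\phi\gamma^{-1}}$ with the metric $\gamma_*g$, which shows that $\nu$ is equivariant. It is a cocycle because $\Upsilon^\phi$ is closed. The identity $\hat\nu=\Phi$ is formula (1). ∎

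**Proposition 5.** *Let $n\ge2$. There is a cyclic cocycle $\tau$ of $C_G$ such that $[\hat\tau]=\mathbf{Ch}(\mathscr C)$ and $[\tau_\phi]=[\nu_\phi]$ in $HP^n(C_\phi)$ for every $\phi$ of finite order.*

*Proof.* Take $g$ to be $G$-invariant in the compact case and round in the spherical case. We first show that $\mathbf{Ch}(\mathscr C)$ has a representative
$$c_m\operatorname{Tr}\big(\varepsilon\,T(f_0)W_{\gamma_0}\cdots T(f_m)W_{\gamma_m}\big),\tag{5}$$
where $W$ is a representation of $G$ by bounded operators commuting with $\varepsilon$, and $W_\gamma T(f)W_\gamma^{-1}=T(\gamma f)$.

*Even $n$, compact case.* Here $\sigma_1=\mathrm{id}$. So (3) has the form (5), with $T(f)=D^{-1}[D,f]$ and $W=U$. If the double is used, take $W=U\oplus U$.

*Even $n$, spherical case.* Here $D$ is invertible. Let $\rho_s$ be the pullback of (3) by $\sigma_s$. Let $\delta(fu_\gamma)=(\log\kappa_\gamma)fu_\gamma$ be the generator of $\sigma_s$. The Cartan homotopy formula gives
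$$\tfrac d{ds}\rho_s=(-1)^m(b+B)\psi_s,\qquad\psi_s(a_0,\dots,a_{m+1})=\rho_s(\delta(a_{m+1})a_0,a_1,\dots,a_m).$$
Integrating in $s$ shows that $\rho_{-1/2}$ also represents $\mathbf{Ch}(\mathscr C)$.

Put $W_\gamma=\kappa_\gamma^{-1/2}U_\gamma$ and $T(f)=f-D^{-1}fD$. By (2),
$$D^{-1}\big(Df\kappa_\gamma^{-1/2}U_\gamma-f\kappa_\gamma^{1/2}U_\gamma D\big)=T(f)W_\gamma .$$
Also $DW_\gamma D^{-1}=\kappa_\gamma^{1/2}U_\gamma$ conjugates $f$ to $\gamma f$, so $W_\gamma T(f)W_\gamma^{-1}=T(\gamma f)$. Thus $\rho_{-1/2}$ has the form (5).

*Odd $n$.* Take $\varepsilon=F$, $T(f)=[F,f]$ and $W=U$. We need $F$ to commute with $U$, which is clear in the compact case. On the sphere this is known, and we recall the argument of [BØ].

Let $x$ be a coordinate function on $S^n\subset\mathbb R^{n+1}$. Let $\mathcal L$ be the generator of $U$ along the corresponding conformal gradient field. With the sign convention of [BØ],
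$$2\mathcal L=[D^2,x],\qquad 2[D,\mathcal L]=Dx+xD .$$
Hence $[D,[D,\mathcal L]]=\mathcal L$, so $\mathcal L$ only connects eigenspaces whose eigenvalues differ by $\pm1$. The spectrum of $D$ is $\pm(\frac n2+\mathbb N_0)$, so $\mathcal L$ commutes with $F$ on smooth spinors. These fields and the Killing fields span the Lie algebra of the connected group $G$. So $F$ commutes with $U$.

In all cases, (5) equals $\hat\tau$ for the equivariant family
$$\tau_\phi(f_0,\dots,f_m)=c_m\operatorname{Tr}\big(\varepsilon\,T(f_0)\cdots T(f_m)W_\phi\big).$$
This family is a cyclic cocycle because $v\mapsto\hat v$ is injective.

Now let $\phi$ have finite order. Both $\tau$ and $\nu$ are equivariant, so we may conjugate $\phi$. A finite group of Möbius transformations is conjugate to a group of rotations. So in both cases we may assume that $\phi$ preserves $g$. Then $W_\phi$ is unitary and commutes with $D$.

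For $v\in C_\phi^m$ and $E$ as in (R3), put
$$v^E(f_0\otimes\mu_0,\dots,f_m\otimes\mu_m)=v(f_0,\dots,f_m)\operatorname{tr}(\mu_0\cdots\mu_m\phi_E).$$
Restricting to $R_E$ gives a morphism from $C_\phi$ to the ordinary cocyclic space of $R_E$. Hence $HP(C_\phi)$ pairs with the projections and unitaries $x$ of $R_E$. For a closed current $c$, the pairing of $\alpha(c)$ with $x$ is $\langle c,\operatorname{ch}_\phi(x)\rangle$.

The operator $U_\phi\otimes\phi_E$ commutes with $D$ and with $R_E$. So $\tau_\phi^E$ is the sum, over its eigenvalues $\zeta$, of $\zeta$ times the ordinary character of $D$ on the $\zeta$-eigenspace. Its pairing with $x$ is therefore the equivariant index at $\phi$.

By (R3), the class $[\tau_\phi]-[\nu_\phi]$ pairs to zero with every $x$. By (R2), it is a homology class of $M^\phi$. The classes $\operatorname{ch}_\phi(x)$ span the cohomology of the relevant parity, so this class is zero. ∎

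## 5. Rigidity

Proposition 5 gives a primitive of $\tau_\phi-\nu_\phi$, but not one invariant under the centralizer of $\phi$. On the sphere the centralizer is usually noncompact, so we cannot average. This section overcomes that difficulty.

**Theorem 6.** *Let $n\ge2$ and $[v]\in HP^n(C_G)$. If $[v_\phi]=0$ in $HP^n(C_\phi)$ for every $\phi$ of finite order, then $[\hat v]=0$ in $\mathbf{HP}^n(\mathcal A)$.*

Represent the class by a cyclic cocycle $v$ of degree $m\ge2n+2$, with $m\equiv n\pmod 2$. Fix $\phi$ of finite order, with centralizer $Z$ in $G$, and put $V=(C_\phi)_\lambda$. The cocycle $v_\phi\in V^m$ is $Z$-invariant. By (R2), it is exact in $V$.

Following van Est's method, we use differential forms on a symmetric space. For a $Z$-manifold $X$, let $\Omega^p(X,V^q)$ be the space of continuous multilinear maps $A^{q+1}\to\Omega^p(X)$ satisfying the twisted cyclicity condition that defines $V^q$. These spaces form a double complex with total differential $\mathbf d=d_X+(-1)^pb$. We regard $v_\phi$ as a constant $0$-form.

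**Lemma 7.** *There is a space $X$, either a point or a real hyperbolic space, on which $Z$ acts isometrically and $\phi$ acts trivially, such that $v_\phi=\mathbf d\xi$ for a $Z$-invariant $\xi\in\Omega(X,V)$.*

*Proof.* If $Z$ is compact, take $X$ to be a point and average a primitive of $v_\phi$ over $Z$. So assume that $Z$ is noncompact. We are then in the spherical case.

*Step 1: geometry.* The element $\phi$ fixes a point $o\in\mathbb H^{n+1}$. Its fixed subspace in $\mathbb R^{n+1,1}$ therefore has signature $(k+1,1)$, with $k\equiv n\pmod2$. We have $k\ge0$, since otherwise $Z$ would fix $o$ and be compact. Put
$$X=(\mathbb H^{n+1})^\phi=\mathbb H^{k+1},\qquad M^\phi=\partial X=S^k,\qquad L=SO_0(k+1,1).$$

The identity component of the preimage of $L$ in $G$ commutes with $\phi$, because the commutator is continuous and takes values in $\{\pm1\}$. So the identity component $Z^0$ of $Z$ acts on $X\times S^k$ through a surjection $Z^0\to L$. In particular $X=Z^0/K$, with $K$ compact. The stabilizer $Z_o$ is compact and $Z=Z^0Z_o$, so $Z/Z^0$ is finite.

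Let $\mathcal D(V)$ be the total complex of $\Omega(X,V)^{Z^0}$. Evaluating the $0$-form component at $o$ is a chain map $\mathrm{ev}:\mathcal D(V)\to V$. We claim that
$$\mathrm{ev}:H^m(\mathcal D(V))\to H^m(V)\ \text{ is injective.}\tag{6}$$
Given (6), $v_\phi$ has a $Z^0$-invariant primitive. Averaging it over $Z/Z^0$ proves the lemma.

*Step 2: reduction to differential forms.* Let
$$\mathcal E^q=\bigoplus_{j\le q,\ j\equiv q\ (2)}\Omega^{k-j}(S^k),$$
with the de Rham differential. Regard a $(k-j)$-form as a $j$-current, with signs chosen so that $d$ becomes $\partial$. We obtain continuous $Z^0$-equivariant chain maps
$$V\longrightarrow(C_\phi)_\natural\xleftarrow{\ \alpha\ }\mathcal E .\tag{7}$$
By (R2), both induce isomorphisms in cohomology in degrees $\ge n$.

Define $\mathcal D$ in the same way for the other two complexes in (7). For $\mathcal E$ it consists of invariant smooth forms on $X\times S^k$. Let $V'$ be any of the three complexes. Since $Z^0$ acts transitively on $X$ and smoothly on $M$, evaluation at $o$ identifies the $p$-th column of $\mathcal D(V')$ with
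$$\operatorname{Hom}_K(\Lambda^pT_oX,V').$$
Averaging over $K$ makes this a natural direct summand of $\operatorname{Hom}(\Lambda^pT_oX,V')$, which is a finite sum of copies of $V'$.

So on every column the maps (7) induce isomorphisms in cohomology in degrees $\ge n$. Only columns with $p\le n+1$ occur. The mapping cones of the induced maps of total complexes are therefore acyclic in degrees $\ge2n+1$. Since $m\geq 2n+2$, we get $H^m(\mathcal D(V))\cong H^m(\mathcal D(\mathcal E))$, compatibly with $\mathrm{ev}$.

In total degrees $\ge m-1$ the constraint $j\le q$ is void. A form of bidegree $(p,k-j)$ on $X\times S^k$ occurs in total degree $m$ exactly when $p+j\equiv m\pmod 2$. Since $m\equiv n\equiv k$, this means that its degree is even. So (6) is equivalent to the injectivity of restriction to $\{o\}\times S^k$:
$$H^{\rm ev}\big(\Omega(X\times S^k)^L\big)\longrightarrow H^{\rm ev}(S^k).\tag{8}$$

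*Step 3: the map (8) is injective.* If $k=0$, the only even forms are functions, and closed functions are locally constant. So (8) is injective.

If $k\ge1$, then $X\times S^k=L/SO(k)$. Its complex of invariant complex-valued forms is the relative Lie algebra complex of $(\mathfrak{so}(k+1,1)_{\mathbb C},\mathfrak{so}(k)_{\mathbb C})$. There is an isomorphism $\mathfrak{so}(k+1,1)_{\mathbb C}\cong\mathfrak{so}(k+2)_{\mathbb C}$ that is the identity on $\mathfrak{so}(k+1)$. Forms invariant under a compact connected group compute de Rham cohomology. Hence (8) is identified with restriction to a fibre of the unit tangent bundle
$$S^k\longrightarrow SO(k+2)/SO(k)\longrightarrow S^{k+1}.$$

By the Wang sequence, the kernel of this restriction lies in degrees $k+1$ and $2k+1$. In degree $k+1$ it is spanned by the pullback of the volume class of $S^{k+1}$. The degree $2k+1$ is odd. If $k+1$ is even, the volume class is a nonzero multiple of the Euler class, so its pullback to the unit tangent bundle vanishes. In all cases the kernel has no even part. ∎

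**Lemma 8.** *The part of $\hat v$ supported on the conjugacy class of $\phi$ equals $b\psi_\phi$, where $\psi_\phi$ is a cyclic $(m-1)$-cochain supported on the same class.*

*Proof.* Let $Y=\langle\phi\rangle\backslash G$, and write $\bar h$ for the class of $h$. The group $Z$ acts on $Y$ on the left, and every stabilizer equals $\langle\phi\rangle$. Since $\phi$ acts trivially on $X$, there is a $Z$-equivariant map of sets $r:Y\to X$.

Consider the associative algebra
$$A_Y=\bigoplus_{y\in Y}Ae_y,\qquad(fe_y)(f'e_{y'})=ff'e_y ,$$
with the diagonal action of $Z$. The map $\pi:A_Y\to A$, $fe_y\mapsto f$, is an equivariant homomorphism.

Let $\mathcal W^{p,q}$ be the space of $Z$-equivariant multilinear maps $w:A_Y^{q+1}\to\Omega^p(X)$ that are continuous on each product of summands and satisfy
$$w(\phi^{-1}x_q,x_0,\dots,x_{q-1})=(-1)^qw(x_0,\dots,x_q).$$
This is a double complex under $d_X$ and the twisted operator $b$. Let $\mathcal W_0^q\subset\mathcal W^{0,q}$ be the kernel of $d_X$. It consists of the scalar-valued $w$.

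For $x\in X$, let $H_x$ be the Poincaré homotopy operator along geodesics from $x$. For $w\in\mathcal W^{p,q}$ with $p\ge1$, set
$$(Hw)(f_0e_{y_0},\dots,f_qe_{y_q})=\frac1{q+1}\sum_{j=0}^qH_{r(y_j)}\big[w(f_0e_{y_0},\dots,f_qe_{y_q})\big].$$
Then $Hw$ is continuous. It is equivariant because $zH_xz^{-1}=H_{zx}$. It is twisted cyclic because the average is symmetric in the $y_j$ and $\phi$ acts trivially on $Y$. So $Hw\in\mathcal W^{p-1,q}$, and $d_XH+Hd_X=1$ for $p\ge1$.

Thus the rows of $\mathcal W$ are exact in positive degrees, and the inclusion of $\mathcal W_0$ in the total complex is a quasi-isomorphism. By Lemma 7, the cocycle $\pi^*v_\phi\in\mathcal W_0^m$ equals $\mathbf d\,\pi^*\xi$. Therefore $\pi^*v_\phi=bw$ for some $w\in\mathcal W_0^{m-1}$.

It remains to pass from $\mathcal W_0$ to $\mathcal A$. For $w'\in\mathcal W_0^q$ and a tuple with string $(h_0,\dots,h_q)$, put
$$(\Theta w')(a_0,\dots,a_q)=w'(x_0,\dots,x_q),\qquad x_j=(h_jf_j)e_{\bar h_j}.$$
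Put $\Theta w'=0$ on the other conjugacy classes. This is well defined by $Z$-invariance, and it is continuous.

By (S1), multiplying $a_j$ and $a_{j+1}$ corresponds to multiplying $x_j$ and $x_{j+1}$. By (S2), rotating the $a_j$ produces $(\phi^{-1}x_q,x_0,\dots,x_{q-1})$. So $\Theta$ is a chain map into the cyclic cochains of $\mathcal A$. Finally, $h_jf_j=h_0\hat f_j$, so equivariance of $v$ gives
$$\Theta\pi^*v_\phi(a_0,\dots,a_m)=v_\phi(h_0\hat f_0,\dots,h_0\hat f_m)=\hat v(a_0,\dots,a_m)$$
on the class of $\phi$. Take $\psi_\phi=\Theta w$. ∎

*Proof of Theorem 6.* Choose one $\phi$ in each conjugacy class of elements of finite order. The cochains $\psi_\phi$ have the same degree and disjoint supports, so their sum is a continuous cyclic cochain. Its coboundary is the finite-order part of $\hat v$. The infinite-order part is a coboundary by Theorem B. ∎

**Proof of Theorem A for $n\ge2$.** By Lemma 4 and Proposition 5, Theorem 6 applies to $[\tau]-[\nu]$. Hence $\mathbf{Ch}(\mathscr C)=[\hat\tau]=[\hat\nu]=[\Phi]$. ∎

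## 6. The circle

Let $M=\mathbb R/2\pi\mathbb Z$, with either spin structure, and $D=i\,d/dx$. Here $G$ is a double cover of $\mathrm{Diff}_+(S^1)$. An element of finite order other than $\pm1$ has no fixed point.

Near the diagonal, flat parallel transport lets us treat kernels as scalar functions. The kernel of $P$ is smooth off the diagonal, and near the diagonal
$$P(x,y)=\frac1{2\pi i\,(x-y)}+\text{smooth}\qquad(x\ne y).$$
The full symbol of $P$ is $0$ or $1$ in every chart, so all commutators $[P,a]$ with $a\in\mathcal A$ are smoothing. For $m=1$, the character (4) is
$$\tau(a_0,a_1)=-\operatorname{Tr}(a_0[P,a_1]).$$

Suppose that the kernel of an operator $Q$, restricted off the diagonal, has a symmetrization $\frac12\big(Q(x,y)+Q(y,x)\big)$ that extends continuously to the diagonal. Let $\operatorname{tr}^\flat Q$ be the integral of this extension over the diagonal. On smoothing operators, $\operatorname{tr}^\flat$ is the trace. It is invariant under conjugation by $U_\gamma$, because
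$$(U_\gamma^{-1}QU_\gamma)(x,y)=\sqrt{\gamma'(x)\gamma'(y)}\;Q(\gamma x,\gamma y).$$

Put $\beta(fu_\phi)=\operatorname{tr}^\flat(fU_\phi P)$ if $\phi$ has finite order, and $\beta(fu_\phi)=0$ otherwise. This is defined and continuous in $f$. Indeed, for $\phi=\pm1$ the pole cancels on symmetrizing, and for the other $\phi$ of finite order the kernel is smooth near the diagonal.

Let $\gamma_0\gamma_1$ have finite order, and put $Q=U_{\gamma_1}a_0P=(\gamma_1f_0)U_{\gamma_1\gamma_0}P$. Then $a_0Pa_1=U_{\gamma_1}^{-1}Qf_1U_{\gamma_1}$ and $a_1a_0P=f_1Q$. So
$$\tau(a_0,a_1)=\beta(a_0a_1)-\operatorname{tr}^\flat(Qf_1)=b\beta(a_0,a_1)+\operatorname{tr}^\flat[f_1,Q].$$
The kernel of $[f_1,Q]$ is $(f_1(x)-f_1(y))\,Q(x,y)$. If $\gamma_0\gamma_1\ne\pm1$, it vanishes on the diagonal. If $\gamma_0\gamma_1=\pm1$, then
$$\operatorname{tr}^\flat[f_1,Q]=\pm\frac1{2\pi i}\int(\gamma_1f_0)\,df_1=\pm\frac1{2\pi i}\int f_0\,d(\gamma_0f_1).$$
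In both cases $\operatorname{tr}^\flat[f_1,Q]=\Phi_1(a_0,a_1)$.

So the finite-order part of $\tau$ is $\Phi+b\beta$. The infinite-order part is a coboundary by Theorem B. This completes the proof of Theorem A. ∎

## 7. Proofs of the corollaries

For Corollary 1, use Lemma 4 to compute $\Upsilon^\phi$ with a round metric preserved by $\phi$. The fixed set is a great sphere. Its Pontryagin forms vanish, its normal bundle is flat, and $\det(1-\phi^N)=\prod_l4\sin^2(\theta_l/2)$. This gives the stated constant. The identity of Theorem A restricts to $A\rtimes\Gamma$. If $\Gamma$ is torsion-free, only $\phi=1$ remains in (1).

For Corollary 2, pair Theorem A with the Chern characters of §2. In the even case, the term $-\frac12$ contributes only integrals of exact forms. In the odd case, use $d(a^{-1})\,da=-(a^{-1}da)^2$. ∎
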